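# Global Analysis of the Landau Point of Hard Biaxial Particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Bifurcation analysis of the Onsager functional predicts that hard convex particles which are neither rod-like nor disk-like pass from the isotropic phase to a biaxial nematic through a second-order transition. We test this prediction by minimizing the functional globally over spatially homogeneous states, with the exact excluded volume. For every sufficiently slender convex particle, of any symmetry, we prove that the transition is continuous if and only if a single determinant vanishes. The phase that appears is, however, always uniaxial. For rectangular blocks no slenderness is needed: no block has a continuous transition from the isotropic to a biaxial phase, and every block of aspect ratio at most 10 has a first-order transition. Finally we replace the geometric-mean rule for the critical shape by sharp bounds. The main tool is a sharp entropy inequality on the rotation group.

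## 1 Introduction

A fluid of rigid particles can give up its rotational symmetry in more than one way. Landau theory describes the choice between a uniaxial and a biaxial nematic by a symmetric traceless tensor $A$, with invariants $s_j=\operatorname{Tr}A^j$, and a potential

$$V=\beta_2s_2+\beta_3s_3+\beta_4s_2^2+\beta_5s_2s_3+\beta_6s_3^2+\beta_6's_2^3+\dots \tag{1}$$

A continuous transition out of the isotropic phase requires $\beta_2=\beta_3=0$, which defines a Landau point. What happens there depends on the remaining coefficients [1].

For hard convex particles with the symmetry $D_{2h}$ of a box, Mulder [2,3] derived $\beta_2$ and $\beta_3$ from the excluded volume, building on [4–6]. His classification rests on one shape parameter $\nu$. For $\nu>0$ or $\nu<0$ it predicts a first-order transition to a rod-like nematic $N_{(+)}$ or a disk-like nematic $N_{(-)}$. For $\nu=0$ it predicts a second-order transition to a biaxial nematic. He also suggested that very anisotropic particles with dimensions $a\le b\le c$ have $\nu=0$ at $b\sim\sqrt{ac}$.

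This analysis is local and of low order, so it leaves two questions. (i) Does the isotropic phase survive up to the bifurcation, or does some distant state take over first? (ii) Is the biaxial branch the one that minimizes the potential?

The closest work on (ii) is that of Dussi, Tasios, Drwenski, van Roij and Dijkstra [7]. For freely rotating blocks with sides $1:8:64$ they minimized the functional numerically, with angular momenta up to 6, and found that uniaxial phases intervene before the biaxial one. Their simulations also show no direct isotropic–biaxial transition. Other treatments of general shapes retain only second-rank tensors [8,9]. Question (i) has been settled for rods in the plane by Mun and Rosenzweig [10], by means of the Lebedev–Milin inequality. We follow their strategy of seeking a sharp entropy inequality, but need a different one. We know of no earlier proof of continuity for freely rotating hard particles in three dimensions with the untruncated excluded volume.

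Like [2,3], we work with homogeneous phases in the Onsager approximation. Within that setting we prove the following.

**Order.** For all convex particles with $a/b$ and $b/c$ small, the transition is continuous exactly when $\nu=0$ (Theorems 1 and 2). Without slenderness this is false (Theorem 3).

**Symmetry.** For these particles, and for all rectangular blocks, a continuous transition leads to a uniaxial phase (Theorems 2 and 3).

**Shape.** Slender $D_{2h}$ particles with $\nu=0$ satisfy $a^{2/3}c^{1/3}\lesssim b\lesssim a^{1/3}c^{2/3}$, and both extremes occur (Theorem 4).

## 2 Generalities

### 2.1 Density functional theory

An orientation is a rotation $g$ with columns $e_1,e_2,e_3$. Primes refer to a second particle. Brackets $\langle\cdot\rangle$ denote the normalized average over rotations or over the unit sphere, and $\langle f,f'\rangle=\langle ff'\rangle$. We identify a kernel with its integral operator.

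Let $\mathcal E(g,g')$ be the excluded volume and $\mathcal E_0$ its mean. The isotropic state of density $n$ is stationary at activity $ne^{n\mathcal E_0}$, so we use $n$ to label the activity. Write an arbitrary one-particle density as $n\rho(g)$. Its grand potential per volume, relative to the isotropic state and in units of $nk_BT$, is

$$\mathcal W_k[\rho]=\langle\eta(\rho-1)\rangle+\tfrac12\langle\rho-1,k(\rho-1)\rangle,\qquad \eta(x)=(1+x)\ln(1+x)-x, \tag{2}$$

with $k=n\mathcal E$. We do not normalize $\rho\ge0$, so coexistence with a phase of different density is included.

The kernels we consider are continuous, symmetric, non-negative and invariant under a common rotation. If $k_0$ is the mean of $k$, the second term in (2) is at least $-k_0\langle\rho\rangle$. Minimizers therefore exist, by weak compactness in $L^1$. They satisfy

$$\ln\rho=-k(\rho-1)\le k_0 .$$

Along a uniformly convergent sequence of kernels they are thus bounded and equicontinuous, and any limit $\rho$ has $\mathcal W\le0$ for the limiting kernel. This gives a localization principle:

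**(L)** If $\rho=1$ is the only minimizer for $k$, all minimizers for kernels uniformly close to $k$ are uniformly close to 1. If in addition $1+k$ is invertible, they equal 1, by the implicit function theorem.

Suppose that the lowest eigenvalue of $\mathcal E$ is negative and call it $-1/n_0$. Then $n_0$ is the bifurcation density. Let $n_c\le n_0$ be the largest $n$ with $\mathcal W_{n\mathcal E}\ge0$. Since $\mathcal W_{tk}=t\mathcal W_k+(1-t)\mathcal W_0$, the isotropic state is the only minimizer for $n<n_c$.

The transition is *continuous* if this is still so at $n_c$, and *first order* otherwise (compare [10,11]). By (L), a continuous transition requires $n_c=n_0$. The transition is therefore first order whenever $\mathcal W_{n_0\mathcal E}$ takes a negative value. In particular it is first order if $1+n_0\mathcal E$ has a null vector $\phi$ with $\langle\phi^3\rangle\ne0$, because then

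$$\mathcal W_{n_0\mathcal E}[1+t\phi]=-\tfrac16t^3\langle\phi^3\rangle+O(t^4). \tag{3}$$

### 2.2 The excluded volume

Let the particle be a convex body with volume $v_0$, support function $h$ and surface area measure $\sigma$. The mixed volume expansion [12] gives

$$\mathcal E(g,g')=2v_0+\int\big[h(-g'^{-1}gu)+h(-g^{-1}g'u)\big]\,d\sigma(u). \tag{4}$$

Let $u\cdot Hu$, with $H$ symmetric and traceless, be the spherical harmonic component of $h$ of degree two. Let $S$ be the traceless part of $\int uu^T d\sigma$.

The functions of angular momentum two are spanned by $Y_{A,B}(g)=\operatorname{Tr}(AgBg^T)$, with $A$ and $B$ symmetric and traceless. By Schur orthogonality, $\mathcal E$ acts on them through

$$B\mapsto\tfrac15\big[\operatorname{Tr}(HB)\,S+\operatorname{Tr}(SB)\,H\big].$$

This map has at most one negative eigenvalue. If that eigenvalue is the lowest one of $\mathcal E$, then

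$$n_0=\frac5{|H||S|-\operatorname{Tr}HS},\qquad B\propto\frac H{|H|}-\frac S{|S|}, \tag{5}$$

where $|H|^2=\operatorname{Tr}H^2$. We choose the positive multiple with $|B|^2=2$ and put

$$\nu=\det B .$$

For $D_{2h}$ particles this is Mulder's parameter, up to normalization. Writing $Y=Y_{A,B}$, we have

$$\langle Y^2\rangle=\tfrac25s_2,\qquad\langle Y^3\rangle=\tfrac{36}{35}\,\nu s_3. \tag{6}$$

The second formula follows from the uniqueness of the cubic invariant and from $\langle(u\cdot Au)^3\rangle=\frac8{105}s_3$.

### 2.3 Bifurcation analysis

Suppose that $1+k^\circ$ is non-negative and that its null space consists of the functions $Y_{A,B}$ with one fixed $B$. For $k$ near $k^\circ$, the lowest eigenvalue $\tau$ of $1+k$ has an eigenspace of the same form, with $B$ depending continuously on $k$. Let $\Pi$ be the projector onto it.

Write $\ln\rho=U=Y+v$ with $\Pi v=0$. The part

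$$v+(1-\Pi)k(e^U-1)=0$$

of the stationarity equation has a unique small solution $v(A)=O(|A|^2)$. This solution is rotation covariant, continuous in $k$, and holomorphic on a fixed complex neighbourhood of $A=0$. Every minimizer close to 1 has this form, and its $A$ minimizes

$$V(A)=\mathcal W_k[e^{Y+v(A)}]=\tfrac\tau2\langle Y^2\rangle-\tfrac{1-3\tau}6\langle Y^3\rangle+O(|A|^4) \tag{7}$$

near the origin.

As a symmetric holomorphic function of the eigenvalues of $A$, the potential $V$ is holomorphic in $(s_2,s_3)$ on a fixed polydisc. Hence (1) converges, and $V$ and its derivatives depend continuously on $k$.

If $\beta_6<0$ at $k^\circ$, then $V$ is strictly concave in $s_3$ for all small $A$ and all nearby $k$. At fixed $s_2$ its minimum lies at an end of the allowed interval $6s_3^2\le s_2^3$, where two eigenvalues of $A$ coincide. By covariance we obtain:

**(U)** If $\beta_6<0$ at $k^\circ$, then for all nearby kernels every minimizer close to 1 is isotropic or uniaxial.

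Here uniaxial means that the whole distribution is invariant under all rotations preserving some line.

To compute the coefficients at $\tau=0$, put $\omega=e^U-1-U$ and $\Gamma=-k(1+k)^{-1}(1-\Pi)$. Then $v=\Gamma\omega$ and $k(e^U-1)=-U-\Pi\omega$. Substitution in (2) yields

$$V=\tfrac12\langle\omega,\Gamma\omega\rangle-\langle\omega-\tfrac12U^2\rangle-\tfrac12\langle(\Pi\omega)^2\rangle .$$

Let $\nu=0$, so that $\Pi Y^2=0$ by (6). With

$$v_2=\tfrac12\Gamma Y^2,\qquad\omega_3=Yv_2+\tfrac16Y^3,$$

the terms of degree four and six in $A$ are

$$\beta_4s_2^2=-\tfrac14\langle Y^2v_2\rangle-\tfrac1{24}\langle Y^4\rangle, \tag{8}$$

$$\beta_6s_3^2+\beta_6's_2^3=-T_1-T_2-\tfrac12\langle(\Pi\omega_3)^2\rangle, \tag{9}$$

where

$$T_1=\Big\langle\frac{Y^6}{720}+\frac{Y^4v_2}{24}+\frac{Y^2v_2^2}4+\frac{v_2^3}6\Big\rangle,\qquad T_2=\tfrac12\langle\omega_3,\Gamma\omega_3\rangle .$$

Every covariant symmetric traceless tensor that is cubic in $A$ is a multiple of $s_2A$. The last term of (9) therefore contributes only to $\beta_6'$.

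## 3 A basic example

### 3.1 Blocks and laths

Take a rectangular block with sides $\ell=(a,b,c)$, where $a\le b\le c$, and let $\ell^*=(1/a,1/b,1/c)$. Equation (4) reduces to the known formula [13]

$$\mathcal E=v_0\Big[2+\sum_{i,j}(\ell_i\ell_j^*+\ell_i^*\ell_j)\,|e_i\cdot e_j'|\Big].$$

Let $\phi$ be a spherical harmonic of even degree $l\ge2$. Averaging over great circles multiplies $\phi$ by $p_l=P_l(0)$. The kernel $|u\cdot u'|$ multiplies it by $\lambda_l=-p_l/((l-1)(l+2))$. In particular $\lambda_2=\frac18$, $\lambda_4=-\frac1{48}$ and $\lambda_6=\frac1{128}$.

On the functions $\sum_i\gamma_i\phi(e_i)$, the operator $\mathcal E$ acts by

$$\gamma\mapsto v_0\lambda_l\big[(\ell^*,\gamma)_l\,\ell+(\ell,\gamma)_l\,\ell^*\big],\qquad(\gamma,\gamma')_l=\sum_i\gamma_i\gamma_i'+p_l\sum_{i\ne j}\gamma_i\gamma_j'.$$

It annihilates everything orthogonal to these functions and to the constants. Apart from $\mathcal E_0$ and zero, its eigenvalues are therefore

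$$v_0\lambda_l\big[(\ell,\ell^*)_l\pm|\ell|_l|\ell^*|_l\big]. \tag{10}$$

For $l=4$ one of these is below $-\frac1{48}v_0|\ell|_4|\ell^*|_4$. For $l\ge6$ we have $p_l<p_4$, so their modulus is at most $\frac1{64}v_0|\ell|_4|\ell^*|_4$. Thus the first bifurcation of any block has $l=2$ or $l=4$.

Now consider Straley's dual shape $b^2=ac$ [5], and put $C=(a+c)/2b>1$. We normalize the kernel as

$$k_C=\frac{4\,\mathcal E}{3v_0(C^2-1)} .$$

Its eigenvectors are $\gamma=(-1,0,1)$ and $\gamma=(C,1,C)$, with respective eigenvalues

$$k_l^-=-\tfrac{16}3\lambda_l(1-p_l),\qquad k_l^+=\frac{8\lambda_l\,[\,2C^2+1+p_l(2C^2+4C)\,]}{3(C^2-1)} .$$

With $D=61C^2-6C-76$, the values we need are

$$\begin{gathered}k_2^-=-1,\qquad k_4^-=\tfrac5{72},\qquad k_6^-=-\tfrac7{128},\\ 1+k_0=\frac{19C^2+16C+9}{3(C^2-1)},\qquad k_2^+=\frac{C-1}{3(C+1)},\qquad1+k_4^+=\frac D{72(C^2-1)} .\end{gathered} \tag{11}$$

When $D>0$, Section 2.3 applies to $k_C$, with $B=\operatorname{diag}(-1,0,1)$ and $\nu=0$. It also applies to the limit $C\to\infty$, which describes long thin laths:

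$$k_*=\tfrac{16}3\big(|e_3\cdot e_1'|+|e_1\cdot e_3'|\big). \tag{12}$$

### 3.2 Analysis

We now show that $\rho=1$ is the only minimizer for $k_*$. By Section 2.1 we may assume that $\rho$ is positive and continuous.

Write $\rho=s\psi$ with $\langle\psi\rangle=1$, and let $f_1,f_3$ be the probability densities of $e_1,e_3$ under $\psi$. Put $\xi=s-1$, $x_i=sf_i-1$ and $I[f]=\langle f\ln f\rangle$. Then $\mathcal W_{k_*}=N+E$, where

$$N=sI[\psi]+\eta(\xi),\qquad E=\tfrac{16}3[x_1,x_3],\qquad[f,f']=\big\langle|u\cdot u'|\,f(u)f'(u')\big\rangle .$$

We use two published inequalities for positive continuous functions on the sphere. The first is the case $p=1$ of the Lutwak–Zhang inequality [14], a functional form of Petty's projection inequality:

$$[f,f']\ge\tfrac12\langle f^{3/4}\rangle^{4/3}\langle f'^{\,3/4}\rangle^{4/3}. \tag{13}$$

The second is Busemann's intersection inequality [15], which holds for all star bodies (see [16]). It states that the great-circle average $\mathcal Rf$ satisfies $\langle(\mathcal Rf)^3\rangle\le\langle f^{3/2}\rangle^2$.

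Together with Hölder's inequality, the latter shows that $f_1(e_1)^{2/3}f_3(e_3)^{2/3}$ has mean at most one. The entropy of $\psi$ relative to this function is therefore non-negative; this is the standard duality of [17]. Adding Jensen's inequality for a single marginal, we get

$$I[\psi]\ge\tfrac23\big(I[f_1]+I[f_3]\big),\qquad I[\psi]\ge I[f_i]. \tag{14}$$

**The case $s\ge2$.** Jensen's inequality gives $\langle f_i^{3/4}\rangle\ge e^{-I[f_i]/4}$. By (13) and (14), $[f_1,f_3]\ge\frac12e^{-I[\psi]/2}$. We insert this in $E=\frac{16}3(s^2[f_1,f_3]-s+\frac12)$ and minimize over the value of $I[\psi]$, obtaining

$$N+E\ge s\big(3\ln s+2\ln\tfrac43-\tfrac{13}3\big)+\tfrac{11}3 .$$

The right side exceeds $0.3$ at $s=2$ and increases from there on.

**The case $s\le2$.** The preceding estimate loses too much near the isotropic state. We apply (13) instead to the functions $1+\frac45x_i$. The factor $\frac45$ is chosen because

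$$\Phi(x)=\tfrac{25}3\big[1+\tfrac35x-w^{3/4}\big],\qquad w=1+\tfrac45x,$$

agrees with $\eta(x)$ through third order. The function $\Phi$ is positive for $x\ne0$, and we claim that

$$\eta(x)\ge\Phi(x)+\frac{\Phi(x)^2}{40\,w}\qquad(x>-1). \tag{15}$$

Both sides vanish at $x=0$ together with their first derivatives, so it suffices to compare second derivatives. With $t=w^{1/4}$,

$$(\eta-\Phi)''=\frac{(t-1)^2Q_3}{t^5(5t^4-1)},\qquad\Big(\frac{\Phi^2}w\Big)''=\frac{25\,(t-1)^2Q_5}{18\,t^{12}},$$

where

$$Q_3=4t^3+3t^2+2t+1,\qquad Q_5=9t^5+10t^4+11t^3+12t^2+8t+4 .$$

We thus need $(5t^4-1)Q_5\le\frac{144}5t^7Q_3$.

The polynomials $\frac{27}5Q_3-Q_5$ and $\frac{27}5t^2Q_3-Q_5$ vanish at $t=1$, and each has one change of sign in its coefficients. The first is therefore non-negative for $t\le1$ and the second for $t\ge1$. For $t\le1$ we combine this with $(5t^4-1)/t^7\le\frac43(\frac{15}7)^{7/4}<\frac{16}3$. For $t\ge1$ we combine it with $5t^4-1\le4t^5$. This proves (15).

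Put $\Phi_i=\langle\Phi(x_i)\rangle$. Since $\langle w\rangle=1+\frac45\xi$, (15) and the Cauchy–Schwarz inequality give

$$sI[f_i]+\eta(\xi)=\langle\eta(x_i)\rangle\ge\Phi_i+\theta\Phi_i^2,$$

where $\theta=\frac1{72}$ for $0\le\xi\le1$ and $\theta=\frac1{40}$ for $\xi<0$. By (14) we have $N\ge\Phi_i+\theta\Phi_i^2$, and also

$$N\ge\tfrac23(\Phi_1+\Phi_3)+\tfrac23\theta(\Phi_1^2+\Phi_3^2)-\tfrac13\eta(\xi). \tag{16}$$

Next let $J_i=\langle(1+\frac45x_i)^{3/4}\rangle=1+\frac3{25}(5\xi-\Phi_i)$. Inequality (13) gives

$$\tfrac12+\tfrac45\xi+\tfrac3{25}E\ge\tfrac12(J_1J_3)^{4/3}\ge\tfrac12+\tfrac23(J_1J_3-1),$$

that is,

$$E\ge-\tfrac23(\Phi_1+\Phi_3)+\tfrac2{25}(5\xi-\Phi_1)(5\xi-\Phi_3). \tag{17}$$

By symmetry assume $\Phi_1\ge\Phi_3$. If $\Phi_3<\Phi_1/2$, we replace the number $\Phi_3$ by $\Phi_1/2$. Then (16) remains true because $N\ge\Phi_1+\theta\Phi_1^2$. So does (17), whose right side has derivative $-\frac23J_1<0$ with respect to $\Phi_3$.

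We may thus write $\Phi_{1,3}=M\pm\Delta$ with $0\le\Delta\le M/3$. When (16) and (17) are added, the linear terms cancel and $\Delta^2$ has a negative coefficient. Hence

$$N+E\ge\tfrac2{25}(5\xi-M)^2+\mu M^2-\tfrac13\eta(\xi),\qquad\mu=\tfrac{40}{27}\theta-\tfrac2{225}.$$

For $0\le\xi\le1$ we have $\mu>\frac1{100}$. The first two terms are then at least $\frac29\xi^2$, while $\frac13\eta(\xi)\le\frac16\xi^2$. For $\xi<0$ we have $\mu>\frac1{50}$. They are then at least $\frac25\xi^2$, while $\frac13\eta(\xi)\le\frac13\xi^2$.

So $N+E>0$ unless $\xi=M=0$. In that case $x_1=x_3=0$ and $E=0$, and $N$ vanishes only for $\rho=1$. We have proved the following.

**Theorem 1.** *For every integrable $\rho\ge0$ on $SO(3)$,*

$$\langle\rho\ln\rho-\rho+1\rangle+\tfrac{16}3\big\langle|e_3\cdot e_1'|\,(\rho(g)-1)(\rho(g')-1)\big\rangle\ge0,$$

*with equality only for $\rho=1$. The constant $\frac{16}3$ cannot be increased, since $k_2^-=-1$.*

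### 3.3 Connection with Landau theory

We next compute $\beta_4$ and $\beta_6$ for $k_C$ with $D>0$, including $C=\infty$. Put

$$q(u)=u\cdot Au,\qquad r(u)=u\cdot A^2u-\tfrac13s_2 .$$

A subscript $i$ on $q$ or $r$ means evaluation at $e_i$, so that $Y=q_3-q_1$.

If one axis is held fixed at $u$, the values of $q$ on the other two are $-\frac12q(u)\pm\zeta$. Here $\zeta$ is a sinusoidal function of the angle of rotation about $u$, with mean square

$$\langle\zeta^2\,|\,u\rangle=\tfrac1{12}s_2-\tfrac12r+\tfrac18q^2. \tag{18}$$

**Fourth order.** We have $q^2=\phi_4+\frac47r+\frac2{15}s_2$, where $\phi_4$ is a harmonic of degree four. Also $\langle r^2\rangle=\frac1{45}s_2^2$ and $\langle\phi_4^2\rangle=\frac{16}{1225}s_2^2$. From (18),

$$\langle Y^2|e_2\rangle=\tfrac25s_2-\tfrac{12}7r+\tfrac12\phi_4,\qquad\langle Y^2|e_{1,3}\rangle=\tfrac25s_2+\tfrac67r+\tfrac{19}8\phi_4,$$

and $\langle Y^4\rangle=\frac{12}{35}s_2^2$. Projecting onto the eigenvectors and using (11), we find

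$$v_2=-\frac{k_0s_2}{5(1+k_0)}+\tfrac37d\,r_2+\alpha\big[\phi_4(e_1)+\phi_4(e_3)\big]+\kappa\,\phi_4(e_2), \tag{19}$$

with

$$d=\frac{C-1}{2C+1},\qquad\kappa=\frac{19C+2}{2D},\qquad\alpha=C\kappa .$$

Equation (8) now gives

$$50\beta_4=\frac27-\frac1{1+k_0}+\frac{10d-38\alpha-4\kappa}{49}=\frac{2\,p(C)}{7(2C+1)(19C^2+16C+9)D}, \tag{20}$$

where

$$p(C)=885C^5+635C^4-668C^3-2849C^2-3937C-996 .$$

By Descartes' rule $p$ has one positive root $C_*$, and $p(1.74)<0<p(1.75)$. This root corresponds to $c/a\approx10.03$. Thus $\beta_4$ has the sign of $C-C_*$. For laths, $\beta_4=177/81130$.

**Sixth order.** Equation (9) is a polynomial identity in $A$, so we may evaluate it at the complex matrix

$$A=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3}),$$

keeping all brackets bilinear. Then $s_2=0$, $s_3=3$ and $A^3=1$, so that

$$9\beta_6=-(T_1+T_2).$$

A Gaussian integral gives, for small $y$ and $z$,

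$$\langle(1-yq-zr)^{-3/2}\rangle=\det(1-yA-zA^2)^{-1/2}=(1-3yz-y^3-z^3)^{-1/2}.$$

Expanding both sides, we read off

$$\langle qr\rangle=\tfrac25,\quad\langle q^3\rangle=\langle r^3\rangle=\langle q^2r^2\rangle=\tfrac8{35},\quad\langle q^4r\rangle=\tfrac{64}{385},\quad\langle q^6\rangle=\tfrac{128}{1001}. \tag{21}$$

For $T_1$ we condition on $e_2$. With $\Sigma=\frac12q_2^2-2r_2$, the conditional means of $Y^2,Y^4,Y^6$ are $\Sigma,\frac32\Sigma^2,\frac52\Sigma^3$. Equation (19) becomes

$$v_2=\tfrac12\alpha Y^2+(\alpha+2\kappa)\Sigma+\tfrac37(6\alpha+8\kappa+d)\,r_2 ,$$

and (21) gives

$$\langle\Sigma^3\rangle=-\tfrac{3456}{5005},\qquad\langle\Sigma^2r_2\rangle=\tfrac{192}{385},\qquad\langle\Sigma r_2^2\rangle=-\tfrac{12}{35}.$$

With $\epsilon=\frac12-d$ and $L=1716715/3$, collecting terms yields

$$\begin{aligned}LT_1={}&\tfrac{1649}4+78\epsilon-6435\epsilon^2-1716\epsilon^3\\&+\alpha\big(\tfrac{4029}4-2769\epsilon+3861\epsilon^2\big)+\kappa\big(2127+16692\epsilon+5148\epsilon^2\big)\\&+\alpha^2(12192-6240\epsilon)+\alpha\kappa(31728+3744\epsilon)+\kappa^2(5472+2496\epsilon)\\&+9792\alpha^3+15648\alpha^2\kappa+5184\alpha\kappa^2+2304\kappa^3 .\end{aligned} \tag{22}$$

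For $T_2$, note that $\omega_3$ is odd under the interchange of $e_1$ and $e_3$. Only the eigenvalues $k_l^-$ therefore enter. If $j_l$ is the part of degree $l$ of $\langle\omega_3|e_3\rangle$, then

$$T_2=\sum_{l=4,6}\frac{-k_l^-\,\langle j_l^2\rangle}{(1+k_l^-)(1-p_l)}=-\tfrac8{77}\langle j_4^2\rangle+\tfrac{16}{363}\langle j_6^2\rangle. \tag{23}$$

The harmonic decompositions we need are

$$qr=\tilde\phi_4+\tfrac25,\qquad q^3=\phi_6+\tfrac{12}{11}\tilde\phi_4+\tfrac8{35}.$$

By (21), $\langle\tilde\phi_4^2\rangle=\frac{12}{175}$ and $\langle\phi_6^2\rangle=-\frac{2304}{385385}$. Put $G=\frac7{16}q^3-\frac14qr=\frac7{16}\phi_6+\frac5{22}\tilde\phi_4$. Equation (18) and its polarization give

$$\langle Y^3|e_3\rangle=9G,\quad\langle Y(q_1^2+q_3^2)|e_3\rangle=5G,\quad\langle Yq_2^2|e_3\rangle=G,\quad\langle Yr_2|e_3\rangle=-\tfrac58\tilde\phi_4 .$$

Since $v_2=\alpha(q_1^2+q_3^2)+\kappa q_2^2+\frac17(4\alpha-4\kappa+3d)r_2$, it follows that

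$$j_4=\tfrac{15}{616}\big(\tfrac{17}2+32\alpha+24\kappa+11\epsilon\big)\tilde\phi_4,\qquad j_6=\tfrac7{32}(3+10\alpha+2\kappa)\,\phi_6,$$

and hence

$$LT_2=-\tfrac{585}{242}\big(\tfrac{17}2+32\alpha+24\kappa+11\epsilon\big)^2-\tfrac{9604}{1331}(3+10\alpha+2\kappa)^2. \tag{24}$$

It remains to find the sign of $R(\alpha,\kappa,\epsilon)=L(T_1+T_2)$. For $1.74\le C\le\infty$ we have

$$0\le\epsilon\le0.335,\qquad\alpha\ge\tfrac{19}{122}>\tfrac3{20},\qquad\kappa=\frac{4\alpha\epsilon}{3-2\epsilon}\ge\frac\epsilon5+\frac{2\epsilon^2}{15}.$$

For such $\epsilon$, and for all $\alpha\ge\frac3{20}$ and $\kappa\ge\frac\epsilon5$, differentiating (22) and (24) and dropping positive terms gives

$$\partial_\alpha R\ge13000\alpha+27000\kappa-4500\epsilon-750>0,\qquad\partial_\kappa R\ge27000\alpha+1000>5000 .$$

Direct substitution gives $R(\frac3{20},\frac\epsilon5,\epsilon)\ge296-73\epsilon-2760\epsilon^2-569\epsilon^3$. At the actual values of $\alpha$ and $\kappa$ we therefore have

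$$R\ge296-73\epsilon-2094\epsilon^2-569\epsilon^3>15 .$$

We conclude that

$$\beta_6<0\qquad\text{for }1.74\le C\le\infty. \tag{25}$$

This sign is decided by the non-critical modes. If they are discarded ($\alpha=\kappa=d=T_2=0$), then $R=-1372$, which would favour the biaxial branch.

The algebra admits an independent check. For the kernel $2\ln|e_3\cdot e_1'|+2\ln|e_1\cdot e_3'|$, the free energy at fixed density is invariant under the action of $SL(3,\mathbb R)$ on line–plane pairs, so $\beta_6$ should vanish. This kernel has $\alpha=\frac12$ and $\kappa=\epsilon=0$, and the weights in (23) become $-\frac8{35}$ and $\frac4{21}$. Our formulas indeed give $LT_1=-LT_2=41503/8$.

## 4 Applications

### 4.1 Slender convex particles

By John's theorem [12], every convex body, suitably translated, lies between a centred ellipsoid $\mathcal J$ and $3\mathcal J$. We call the semi-axes $a\le b\le c$ of such an ellipsoid the dimensions of the particle, and use its axes as the body frame. No symmetry is assumed.

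Let $\ell_0\ge2c$ be the width along the third axis and $\sigma_0\ge2\pi bc$ the surface area. After a translation along that axis, $h(u)=\frac12\ell_0|u_3|+O(b)$. The integral $\int|u_i|\,d\sigma$ is twice the area of the projection along axis $i$, so $\int(|u_2|+|u_3|)\,d\sigma=O(ac)$. Also $v_0=O(abc)$. Inserting these estimates in (4) gives

$$\frac{32\,\mathcal E}{3\ell_0\sigma_0}=k_*+O\Big(\frac ab+\frac bc\Big)$$

uniformly, with absolute constants.

For slender particles the lowest eigenvalue therefore belongs to $l=2$, and (5) applies. Moreover $B$ is close to $\operatorname{diag}(-1,0,1)$ and $n_0\mathcal E$ is close to $k_*$.

By Theorem 1 and (L), there is a ball $\mathcal U$ of kernels around $k_*$ in which all minimizers are described by Section 2.3. By (20), (25) and (U), we can choose it so that $\beta_4$ is bounded below by a positive constant and all minimizers are isotropic or uniaxial.

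Fix $t_0<1$ with $t_0k_*\in\mathcal U$. By (L), sufficiently slender particles have only the isotropic minimizer at $n=t_0n_0$, and hence at all smaller $n$. From there up to slightly beyond $n_0$, the kernel $n\mathcal E$ lies in $\mathcal U$.

It remains to examine the uniaxial tensors $A=t\operatorname{diag}(-1,-1,2)$. For $t>0$ the long axes align with the director, which is the phase $N_{(+)}$. For $t<0$ the short axes do, which is $N_{(-)}$. By (6) and (7),

$$V/t^2=\tfrac65\tau-\tfrac{36}{35}(1-3\tau)\,\nu t+36\beta_4t^2+O(t^3),\qquad\tau=1-n/n_0 .$$

After shrinking $\mathcal U$, this function is strictly convex on an interval containing all minimizers.

If $\nu=0$, it is positive at $n=n_0$ for all $t\ne0$ in this interval, so the transition is continuous. If $\nu\ne0$, the transition is first order by (3) and (6). At $n_c$ the function is then non-negative and vanishes at some $t\ne0$. Strict convexity makes this zero unique and gives it the sign of $\nu$. This completes the classification.

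**Theorem 2.** *There is an absolute constant $\delta>0$ with the following property. Let a convex particle have $a/b\le\delta$ and $b/c\le\delta$, and define $n_0$ and $\nu=\det B$ by (5). For $n\le(1+\delta)n_0$, every global minimizer of $\mathcal W_{n\mathcal E}$ is isotropic or uniaxial. There are three cases.*

- **$\nu>0$.** *The transition is first order, with $n_c<n_0$. The coexisting phase is $N_{(+)}$ and is unique up to rotation.*
- **$\nu=0$.** *The transition is continuous and takes place exactly at $n_0$. The new phase is uniaxial, with $s_2\sim(n/n_0-1)/(10\beta_4)$ as $n\downarrow n_0$.*
- **$\nu<0$.** *The transition is first order, with $n_c<n_0$. The coexisting phase is $N_{(-)}$ and is unique up to rotation.*

Slender blocks and ellipsoids with $b^2=ac$ belong to the middle case, by the well-known rod–plate duality [5,18]. Their excluded volume is unchanged when $e_1$ and $e_3$ are interchanged on both particles. This interchange maps $B$ to $\pm B$, and the sign is negative because $B$ is close to $\operatorname{diag}(-1,0,1)$. Hence $\nu=0$.

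The same interchange maps $N_{(+)}$ to $N_{(-)}$. For these shapes, the biaxial wedge of [2] is thus replaced, just above $n_0$, by a line on which the two uniaxial phases coexist.

### 4.2 Rectangular blocks

For a $D_{2h}$ particle, $H$ and $S$ are diagonal. If $H_3>H_1$ and $S_1>S_3$, put

$$\chi_H=\frac{H_2-H_1}{H_3-H_1},\qquad\chi_S=\frac{S_2-S_3}{S_1-S_3}.$$

The middle entries of $H/|H|$ and $S/|S|$ are the values at $\chi_H$ and $\chi_S$ of the increasing function $(2\chi-1)/\sqrt{6(1-\chi+\chi^2)}$. Whenever $B_1<0<B_3$, it follows that

$$\operatorname{sign}\nu=\operatorname{sign}(\chi_S-\chi_H). \tag{26}$$

For a block, $H$ and $S$ are positive multiples of the traceless parts of $\operatorname{diag}\ell$ and $\operatorname{diag}\ell^*$. Unless the block is a cube, (26) applies, and

$$\chi_S-\chi_H=\frac{ac-b^2}{b(c-a)} .$$

By Section 3.1, the lowest eigenvalue of $\mathcal E$ occurs at $l=2$ or $l=4$.

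Suppose first that it occurs at $l=4$, as it does for the cube. Its eigenvector $\gamma=\ell/|\ell|_4+\ell^*/|\ell^*|_4$ has positive entries. The average $\langle P_4(u_i)P_4(u_j)P_4(u_k)\rangle$ equals $144/8008$, $54/8008$ or $109/8008$, according as the indices take one, two or three distinct values. For a fixed unit vector $m$, the null vector $\sum_i\gamma_iP_4(e_i\cdot m)$ therefore has a positive third moment. By (3), the transition is first order.

Suppose next that it occurs only at $l=2$. If $b^2\ne ac$, then $\nu\ne0$ and the transition is again first order. If $b^2=ac$, then $D>0$ and $n_0\mathcal E=k_C$. For $C<C_*$, equation (20) gives $\beta_4<0$, so $\mathcal W_{n_0\mathcal E}$ takes negative values and the transition is first order. For $C\ge C_*$, if the transition is continuous, then (L), (U) and (25) apply. Noting that $c/a\le10$ implies $C<1.74$, we obtain the following.

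**Theorem 3.** *For rectangular blocks the transition out of the isotropic phase is first order unless $b^2=ac$ and $(a+c)/2b\ge C_*$. In particular it is first order whenever $c/a\le10$. Whenever it is continuous, as it is for $b^2=ac$ and large $c/a$, all minimizers just above the transition are uniaxial. Hence no rectangular block has a continuous transition from the isotropic phase to a biaxial phase.*

### 4.3 The critical shape

Finally, consider a slender $D_{2h}$ particle, and now let $a\le b\le c$ be its half-widths along the symmetry axes. The particle lies between the octahedron and the box with these half-widths. Section 4.1 therefore applies with dimensions $(a,b,c)/\sqrt3$, and so does (26). The symbols $\lesssim$ and $\asymp$ below hide absolute constants.

The differences $H_i-H_j$ are proportional to $\langle h(u)(u_i^2-u_j^2)\rangle$. Since $h=c|u_3|+O(b)$, we have $H_3-H_1\asymp c$ and $\chi_H\lesssim b/c$.

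For a lower bound, replace $h(u)$ by $h(0,u_2,u_3)$, with an error $O(a)$. After symmetrizing in $u_1$ and $u_2$, the integrand for $H_2-H_1$ is

$$\tfrac12\big[h(0,u_2,u_3)-h(0,u_1,u_3)\big](u_2^2-u_1^2).$$

It is non-negative, because $h$ is even and convex in each coordinate. On the set $|u_1|\le\frac14$, $|u_3|\le b/8c$ it is $\gtrsim b$, because $b|t|\le h(0,t,u_3)\le b|t|+c|u_3|$. This set has measure $\asymp b/c$. Hence $(b/c)^2\lesssim|\chi_H|+a/c$.

Similarly, $S_1-S_3\asymp\sigma_0\asymp bc$, while $\int|u_2|\,d\sigma\asymp ac$ and $\int|u_3|\,d\sigma\asymp ab$. With the Cauchy–Schwarz inequality this gives $a^2c/b\lesssim\int u_2^2\,d\sigma\lesssim ac$. Collecting the estimates,

$$|\chi_H|\lesssim\frac bc,\qquad\frac{b^2}{c^2}\lesssim|\chi_H|+\frac ac,\qquad|\chi_S|\lesssim\frac ab,\qquad\frac{a^2}{b^2}\lesssim|\chi_S|+\frac ac .$$

If $\chi_H=\chi_S$, it follows that $b^2/c^2\lesssim a/b$ and $a^2/b^2\lesssim b/c$.

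Two prisms show that these bounds are sharp. For a sum of segments with edge vectors $y$, the tensor $H$ is proportional to the traceless part of $\sum yy^T/|y|$, and $S$ is read off from the faces.

For the rhombic plate $|x_1|\le a$, $|x_2|/b+|x_3|/c\le1$, with $\varrho=\sqrt{b^2+c^2}$,

$$\chi_H=\frac{b^2-a\varrho}{c^2-a\varrho},\qquad\chi_S=\frac{2a(c^2-b^2)}{bc\varrho-2ab^2}.$$

For the rhombic bar $|x_1|/a+|x_2|/b\le1$, $|x_3|\le c$, with $\varrho=\sqrt{a^2+b^2}$,

$$\chi_H=\frac{b^2-a^2}{c\varrho-a^2},\qquad\chi_S=\frac{2a^2c-ab\varrho}{2b^2c-ab\varrho}.$$

As $c/a\to\infty$, the difference $\chi_S-\chi_H$ changes sign at $b^3\sim2ac^2$ for the plate and at $b^3\sim a^2c$ for the bar.

**Theorem 4.** *Every sufficiently slender convex $D_{2h}$ particle with a continuous transition satisfies*

$$a^{2/3}c^{1/3}\lesssim b\lesssim a^{1/3}c^{2/3}.$$

*Both bounds are attained. As $c/a\to\infty$, rhombic bars have a continuous transition at $b\sim(a^2c)^{1/3}$, and rhombic plates have one at $b\sim(2ac^2)^{1/3}$.*

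## 5 Conclusions

For slender particles, the parameter $\nu$ found by bifurcation analysis does decide the order of the transition. It does so globally, for every convex shape, and without truncation of the excluded volume. It does not imply biaxial order. For slender particles and for blocks, the non-critical modes reverse the sign of the sixth-order coefficient, and a continuous transition produces a uniaxial phase. The behaviour found numerically for one freely rotating dual block in [7] is thus a general feature of both classes.

These results have definite limits. The constant $\delta$ comes from a compactness argument and is not explicit. We have not proved that the transition of dual blocks is continuous for every $C>C_*$. The theorems do not exclude a biaxial phase at higher density, and they do not address spatially ordered phases. They also concern the Onsager functional, which is expected to be accurate for very slender particles but omits sizeable third-virial terms at moderate aspect ratios [7].
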